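\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\kb}{\bar{k}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\dv}{div}

\title{Counting the conjugacy classes of elements of finite order\\ in the plane Cremona group over a perfect field}
\author{Claude}
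\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the conjugacy classes of elements of order $n$ in the Cremona group of the plane over an arbitrary perfect field $k$. The characteristic may divide $n$. We decide for every $k$ and $n$ whether the number of classes is finite, and we compute it when it is, except for some cases where $k$ is finite and $n\in\{3,5,12\}$. Over $\mathbb{C}$ the count is due to Blanc. Over $\QQ$ the number is infinite for $n=2,3,4,6,8,12$, is $1$ for $n=5,7,10$, and is $0$ for every other $n>1$.
\end{abstract}

\section{Introduction}
Let $k$ be a perfect field of characteristic $p\geq 0$. The \emph{Cremona group} $\Cr(k)$ consists of the birational transformations of $\PP^2$ that are defined over $k$.

\begin{question}
For $n\geq 2$, what is the number $N_k(n)$ of conjugacy classes of elements of order $n$ in $\Cr(k)$?
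\end{question}

For $k=\mathbb{C}$, prime orders were treated in \cite{BaB,dF,BeB}, and the full answer was found by Blanc \cite{Bl1}. The number is infinite if $n$ is even or $n=3,5$. It is $3$ if $n=9$, it is $9$ if $n=15$, and it is $1$ otherwise. The classes were then parametrised in \cite{Bl2}, building on \cite{DI1}.

Over other fields there are partial answers. Dolgachev and Iskovskikh \cite{DI2} found the primes $n\geq 7$, $n\neq p$, with $N_k(n)\neq0$, and proved that $N_\QQ(7)=1$. Serre \cite{Se1} bounded the finite subgroups of order prime to $p$. Dolgachev \cite{Do} proved that $N_k(p^3)=0$ and studied the order $p^2$. Over $\mathbb{R}$, odd orders are studied in \cite{Ya} and involutions in \cite{CMYZ}. The automorphisms of Del Pezzo surfaces over algebraically closed fields of positive characteristic are classified in \cite{DD,DM}.

We treat all perfect fields and all orders. Put $\Gamma=\Gal(\kb/k)$. If $p\nmid n$, let $\zeta_n$ be a primitive $n$-th root of unity, and let
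$$\Delta=\Gal(k(\zeta_n)/k)\subset(\ZZ/n)^*.$$
Let $O(k)$ be the set of finite orders of elements of $\PGL_2(k)$. It consists of $p$ (if $p>0$) and of the integers $m$ with $p\nmid m$ and $\zeta_m+\zeta_m^{-1}\in k$. We write $\Phi_n$ for the cyclotomic polynomial and $\varphi(n)$ for its degree. Consider the following conditions.
\begin{itemize}
\item[(A)] $n$ is even, $p\nmid n$, and one of the following holds:
\begin{itemize}
\item $\Delta\subset\{\pm1,\pm c\}$ for some $c$ with $c^2=1$;
\item $\Delta\cong(\ZZ/2)^2$ contains $n/2-1$, and the quaternion algebra $(d,e)$ over $k$ is split, where $k(\sqrt d)$ and $k(\sqrt e)$ are the quadratic subfields of $k(\zeta_n)$ not fixed by $n/2-1$.
\end{itemize}
\item[(B)] $p\mid n$, and $n=2m$ with $m\in O(k)$.
\item[(C)] $n\in\{3,5,12\}$ and $\Phi_n$ has a root in $k$; or $n=12$ and $p=3$; or $n=3$ and $k$ has an extension of degree $3$.
\end{itemize}

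\begin{theorem}\label{T1}
The number $N_k(n)$ is infinite if {\rm(A)} or {\rm(B)} holds. It is also infinite if {\rm(C)} holds and $k$ is infinite.
\end{theorem}

\begin{theorem}\label{T2}
Suppose that {\rm(A)} and {\rm(B)} fail. If {\rm(C)} holds and $k$ is finite, then $N_k(n)$ is finite. If {\rm(C)} fails, then $N_k(n)=\tau+\varepsilon$, with $\tau$ and $\varepsilon$ as follows. For $p\nmid n$,
$$\tau=\begin{cases}
1&\text{if }\Delta=\{1\},\\
1+\nu\,\varphi(n)/2&\text{if }\Delta=\{\pm1\},\\
\varphi(n)/4&\text{if }\Delta=\{1,c\},\ c\neq\pm1,\\
\varphi(n)/2&\text{if }\Delta=\{\pm1,\pm c\},\ c^2=1,\ c\neq\pm1,\\
\varphi(n)/4&\text{if }\Delta=\langle c\rangle,\ c^2=-1,\\
\varphi(n)/6&\text{if }\Delta=\langle c\rangle,\ c^2\pm c+1=0,\ n>3,\\
0&\text{otherwise,}
\end{cases}$$
where $\nu$ is the number of Galois extensions of $k$ in $\kb$ with group $(\ZZ/2)^2$ that contain $\zeta_n$. For $p\mid n$,
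$$\tau=\begin{cases}
1&\text{if }n=p\text{ or }n=p^2,\\
\varphi(m)/2&\text{if }n=pm,\ p\nmid m,\ m\geq3,\ m\in O(k),\\
0&\text{otherwise.}
\end{cases}$$
In both cases,
$$\varepsilon=\begin{cases}
2&\text{if }n=9,\ p\neq3,\ \zeta_3\in k,\\
2\,|\Hom(\Gamma,\ZZ/7)|&\text{if }n=14,\ p\neq2,\ \sqrt{-7}\in k,\\
|\{\lambda\in k:\Phi_n(\lambda)=0\}|&\text{if }n\in\{15,30\}\text{ or }(n,p)=(20,2),\\
0&\text{otherwise.}
\end{cases}$$
\end{theorem}

Homomorphisms from $\Gamma$ are taken to be continuous. The numbers $\nu$ and $|\Hom(\Gamma,\ZZ/7)|$ may be infinite. The only values left undetermined are the finite ones in the first assertion of Theorem~\ref{T2}.

\begin{remark}Here are some special cases.
\begin{itemize}
\item Let $k$ be algebraically closed. If $p\nmid n$, the answer is the same as over $\mathbb{C}$. If $p$ is odd, the finite values are unbounded, since $N_k(pm)=\varphi(m)/2$ for all $m>10$ prime to $p$.
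\item For $k=\QQ$ one obtains the list in the abstract.
\item For $q$ odd, $N_{\FF_q}(n)$ is infinite exactly when $n=2p$ or $n$ is an even divisor of $q^2-1$.
\item The group $\Cr(\QQ(\sqrt{-6}))$ has infinitely many classes of order $24$, whereas $\Cr(\QQ(\sqrt{-2}))$ has no element of this order. Indeed, the algebra $(-1,-3)$ splits over the first field but not over the second.
\end{itemize}
\end{remark}

\section{Automorphisms of rational surfaces over a perfect field}
Conjugacy classes of order $n$ correspond to pairs $(X,g)$ up to equivariant birational maps over $k$. Here $X$ is a smooth projective $k$-rational surface and $g\in\Aut(X)$ has order $n$ \cite[\S2]{DI2}. We put $G=\langle g\rangle$ and $\bar X=X_{\kb}$. Unless another group is named, an \emph{orbit} is an orbit of $G\times\Gamma$ on $X(\kb)$. An automorphism is \emph{tame} if $p$ does not divide its order.

We may assume that $(X,g)$ is a \emph{Mori pair}. This means either that $X$ is a Del Pezzo surface and $\Pic(\bar X)^{G\times\Gamma}$ has rank one, or that $X\to\PP^1$ is an invariant conic bundle in which the two components of each singular geometric fibre are exchanged by some element of $G\times\Gamma$. The \emph{degree} is $K_X^2$.

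We use two results of Iskovskikh \cite{Is}. For the equivariant form of the second, see also \cite[\S7]{DI1} and \cite[\S2]{ESS}.

\begin{proposition}\label{P:rat}
If $X$ is $k$-rational and $(X,\mathrm{id})$ is a Mori pair, then $K_X^2\geq5$.
\end{proposition}

\begin{proposition}\label{P:links}
Every equivariant birational map between Mori pairs is a composition of isomorphisms and of the following links.
\begin{enumerate}
\item On a Del Pezzo surface of rank one, blow up an orbit of size $r$ such that the result is a Del Pezzo surface, and take its other extremal contraction. If $K_X^2-r\leq2$, the new pair is isomorphic to the old one, by the Geiser or Bertini involution. The other outcomes that we need are:
\begin{center}
\begin{tabular}{l|l}
$(K_X^2,r)$&outcome\\\hline
$(9,1)$&$\FF_1$\\
$(9,3),(8,1),(5,1)$&$\PP^2$\\
$(6,1),(5,2)$&a quadric\\
$(8,2)$&a conic bundle of degree $6$\\
$(8,3),(6,2),(6,3)$&a Del Pezzo surface of degree $6$.
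\end{tabular}
\end{center}
\item On a conic bundle, make an elementary transformation in smooth fibres, or, if the surface is Del Pezzo, take its other extremal contraction.
\end{enumerate}
A Mori conic bundle never has degree $7$. If it has degree $5$ or $6$, it is a Del Pezzo surface, and its other contraction leads to $\PP^2$ or to a quadric respectively.
\end{proposition}

Two consequences will be referred to as \emph{rigidity}. A Del Pezzo pair of rank one and degree $\leq3$ is the only Mori pair in its class, up to isomorphism. The degree of a Mori conic bundle is a conjugacy invariant as soon as it is $\leq0$.

If $g$ preserves a conic bundle, we write $\sigma$ for its action on the base, $m$ for the order of $\sigma$, and $f=n/m$ for the order of $g^m$, which acts on the generic fibre. Both $f$ and $m$ lie in $O(k)$. Note that
\begin{equation}\label{half}
n\text{ even and }n/2\in O(k)\quad\Longrightarrow\quad\text{(A) or (B)}.
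\end{equation}
Indeed, if $p\nmid n$, every element of $\Delta$ is then $\pm1$ modulo $n/2$. This covers $n=2,4,6$ over every field.

On a Del Pezzo surface of degree $\leq5$, the group $\Aut(\bar X)$ embeds into the Weyl group $W$ of the lattice $K_X^\perp$. We refer to \cite{Ca} for the conjugacy classes and centralisers in $W$. A \emph{marking} is a basis $e_0,e_1,\dots$ of $\Pic\bar X$ coming from a contraction to $\PP^2$. Marked surfaces have a fine moduli space over the prime field, obtained by normalising the first four points blown up.

\section{Infinite families of conjugacy classes -- The proof of Theorem \ref{T1}}
We begin with roots of de Jonqui\`eres involutions, as in \cite{Bl1}. There they are obtained from Tsen's theorem, for which we need a substitute.

\begin{proposition}\label{P:roots}
If {\rm(B)} holds, or if $n$ is even, $p\nmid n$ and $\zeta_n\in k$, then $N_k(n)$ is infinite.
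\end{proposition}
\begin{proof}
Write $n=2m$, choose $\sigma\in\PGL_2(k)$ of order $m$, and put $F=k(x)^\sigma$. We can embed $k(x)/F$ in a cyclic Galois algebra $L/F$ of degree $n$, with a generator $\rho$ extending $\sigma$. If $m$ is odd, take $L=k(x)\times k(x)$. If $\zeta_n\in k$, take $\sigma(x)=\zeta_n^2x$ and $L=k(\sqrt x)$. If $m=p=2$, use Artin--Schreier--Witt theory.

For $a\in L^*$, the semilinear map $y\mapsto a\rho(y)$ acts on the projective line $\PP(L)$ over $k(x)$, and so defines $g\in\Cr(k)$. Its $m$-th power is $y\mapsto a\rho(a)\cdots\rho^{m-1}(a)\rho^m(y)$. This is a non-scalar linear map with scalar square and determinant $-N_{L/F}(a)$. Thus $g$ has order $n$.

Infinitely many places of $F$ split completely in $L$. By approximation we can make $N_{L/F}(a)$ vanish to order one at $j$ of them, for any $j$. A projective transformation that is biregular along a smooth fibre has a determinant of even valuation there. So a Mori model of this fibration has at least $j$ singular fibres, and its degree is at most $8-j$. Rigidity concludes the proof.
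\end{proof}

In the next family the components of the singular fibres are exchanged by $G$ and $\Gamma$ acting together. This mechanism comes from Trepalin \cite{Tr1}; see also \cite{CMYZ}.

\begin{example}\label{E:twist}\emph{Twisted conic bundles.}
Let $p\neq2$, and let $d,e\in k^*$ be such that $d$ and $de$ are not squares. Put $\ell=k(\sqrt d)$, with conjugation denoted by a bar, and $L=\ell(\sqrt e)$. Let $\gamma$ and $\gamma'$ generate $\Gal(L/k(\sqrt e))$ and $\Gal(L/\ell)$. On $T=\PP^1\setminus\{\pm\sqrt e\}$ we use the coordinate $z=(x+\sqrt e)/(x-\sqrt e)$.

Let $m$ be even, and suppose that $\sigma:z\mapsto\zeta_mz$ is defined over $k$. Put $F=k(x)^\sigma$, and let $\pi:T\to U=T/\langle\sigma\rangle$ be the quotient. Let $\eta\in\ell(x)^*$ be such that $\xi=\prod_{i=0}^{m-1}\eta\circ\sigma^i$ is a root of unity of order $f$, with $\xi\bar\xi=1$. By Hilbert 90 there is $b\in k(x)^*$, unique up to $F^*$, such that $(b\circ\sigma)/b=\eta\bar\eta$. With $y=y_1+\sqrt d\,y_2$, put
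$$X_b:\ y\bar y=b(x),\qquad g(x,y)=(\sigma(x),\eta(x)y).$$
The order of $g$ is $n=fm$.

The function $\eta$ is a unit at $z=0,\infty$, and its value $\lambda$ at $z=0$ satisfies $\lambda^m=\xi$. Hence $\lambda$ and $\zeta_m$ generate $\mu_n$. The divisors on $T_\ell$ form a permutation module for $\sigma$, so $\dv\eta=\sigma^*D-D$ for some divisor $D$ on $T_\ell$. It follows that
$$\dv(b)|_T=D+\bar D+\pi^*B$$
for a $k$-divisor $B$ on $U$. Multiplying $b$ by an element of $F^*$, we can replace $B$ by any divisor whose degree has the same parity.

Finally, let $\cP$ be the set of closed points $P\in U$ such that $\sqrt d\notin k(P)$, but $\sqrt d\in k(Q)$ for the points $Q$ above $P$.
\end{example}

\begin{lemma}\label{L:twist}In Example~\ref{E:twist}, the following hold.
\begin{enumerate}
\item If $e$ is not a square, then $\deg B$ is even if and only if $\gamma\gamma'$ inverts $\mu_n$.
\item The set $\cP$ is infinite. It contains a point of odd degree if and only if $(d,e)$ is split.
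\item If $B$ is supported on $\cP$, then $X_{\kappa b}$ is $k$-rational for some $\kappa\in k^*$.
\item If $m\geq4$, $\deg B$ is odd and $X_b$ is $k$-rational, then $(d,e)$ is split.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $a$ be the common order of $b$ at the conjugate points $z=0,\infty$. Evaluating $(b\circ\sigma)/b$ at $0$ gives $\lambda\gamma(\lambda)=\zeta_m^a$. We have $\eta=\lambda\,(h\circ\sigma)/h$, where $h\in L(z)$ has divisor $D-(\deg D)\infty$. Therefore $\gamma'(\lambda)=\eta(\infty)=\lambda\zeta_m^{\deg D}$. As $2a+2\deg D+m\deg B=0$, we get
$$\gamma(\lambda)\gamma'(\lambda)=\zeta_m^{a+\deg D}=(-1)^{\deg B}.$$
The claim follows, because $\gamma\gamma'$ inverts $\zeta_m$.

(2) The involution $\sigma^{m/2}$ is $x\mapsto e/x$. Take $x=\theta\sqrt e$, with $\theta\in\ell$, $\theta\bar\theta=1$ and $\theta^4\neq1$. Then $\gamma(x)=e/x$, so $\pi(x)$ is defined over $k(\sqrt e)$, while $k(x)\supset k(\theta^2)=\ell$. This gives infinitely many points of $\cP$ if $k$ is infinite. If $k$ is finite, then $e$ is a square, and we apply the same construction over the extensions of $k$ of odd degree.

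If $(d,e)$ is split, choose $x\in\ell\setminus k$ with $x\bar x=e$. Then $\pi(x)$ is a rational point in $\cP$.

Conversely, let $P\in\cP$, let $Q$ lie above it, and let $H\subset\langle\sigma\rangle$ be the decomposition group. It has even order. The image of $Q$ in $T/H$ has residue field $k(P)$, and its image in $T/H^2$ has residue field $k(P)(\sqrt d)$. The double cover $T/H^2\to T/H$ is isomorphic to $T\to T/\{\pm1\}$, that is, to $x\mapsto x+e/x$. So $e$ is a norm from $k(P)(\sqrt d)$, and $(d,e)$ splits over $k(P)$. If $\deg P$ is odd, it splits over $k$.

(3) Here $\dv(b)|_T=D'+\bar D'$ for some divisor $D'$ on $T_\ell$. Up to a constant and a norm from $\ell(x)$, the function $b$ is therefore $1$ or $x^2-e$. Both give $k$-rational surfaces.

(4) Some point $P$ of odd degree has an odd coefficient in $B$. Suppose that $P\notin\cP$. At every $Q$ above $P$, the order of $b$ is then odd and $d$ is not a square in $k(Q)$. So the generic fibre $(d,b)$ ramifies at $m\deg P\geq4$ geometric points, contrary to Proposition~\ref{P:rat}. Thus $P\in\cP$, and (2) applies.
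\end{proof}

We turn to the families needed for (C). The first uses the standard description of blow-ups along a cuspidal cubic; compare \cite{Mc}.

\begin{example}\label{E:cusp}\emph{Orders $3$, $5$ and $12$ in degree $1$.}
Let $C$ be the cuspidal cubic, with $\Pic C=\ZZ\times k$. Let $\ZZ K\oplus E_8$ be the Picard lattice of a marked Del Pezzo surface of degree $1$. Extend a homomorphism $\phi:E_8\to k$ by $\phi(K)=0$, and put $\psi(D)=(-K\cdot D,\phi(D))\in\Pic C$. Embed $C$ in $\PP^2$ by $\psi(e_0)$ and blow up the points $\psi(e_1),\dots,\psi(e_8)$. The resulting $k$-rational surface $X_\phi$ is Del Pezzo exactly when $\phi$ vanishes on no root.

Restriction to $C$ inverts this construction. Thus $\phi$, up to a scalar, classifies marked surfaces together with a cuspidal member of $|-K|$. In particular, if $w\in W$ satisfies $\phi\circ w=\lambda\phi$, then $w$ is induced by a $k$-automorphism of $X_\phi$.

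Let $n\in\{3,5,12\}$. There is $w\in W(E_8)$ with minimal polynomial $\Phi_n$. Suppose that $k$ is infinite and contains a root $\lambda$ of $\Phi_n$. The space $V$ of solutions of $\phi\circ w=\lambda\phi$ has dimension $8/\varphi(n)\geq2$.

No root $r$ is killed by all of $V$. Otherwise $r\in\mathfrak pE_8$, where $\mathfrak p$ is the kernel of $\ZZ[w]\to k$, $w\mapsto\lambda$. This ideal would be non-zero, hence principal of norm at least $3$. The lattice $\ZZ[w]r$ has a basis of at most four roots, so its discriminant is at most $16$. It would have an even overlattice of index at least $3$, necessarily unimodular. There is no such definite lattice of rank $\leq4$.

A general $\phi\in V$ therefore gives a Mori pair of degree $1$ and order $n$. Each surface has finitely many markings and finitely many singular anticanonical curves. So we obtain infinitely many non-isomorphic pairs.
\end{example}

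\begin{lemma}\label{L:char3}
Let $p=3$, and let $g$ be an automorphism of order $12$ or $24$ of a Del Pezzo surface of degree $1$ over $\kb$. Then $g$ has order $12$. It preserves two cuspidal members of $|-K|$, and acts on their smooth loci with multipliers $\zeta_4$ and $-\zeta_4$.
\end{lemma}
\begin{proof}
Choose an equation $y^2=x^3+a_2x^2+a_4x+a_6$, with forms $a_i(u,v)$, such that the $2$-part $h$ of $g$ fixes $x,y$ and is diagonal on $u,v$. If $h$ were scalar on $u,v$, then $a_2=a_6=0$ and the surface would be singular. So $h$ acts non-trivially on the pencil $|-K|$. The $3$-part commutes with $h$, and hence acts trivially on the pencil. It is $x\mapsto x+b(u,v)$, and this forces $a_2=0$ and $a_4=-b^2$.

The quadratic form $b$ is $h$-invariant. It is a monomial, since $h^2\neq1$. If $b$ vanishes at $u=0$, smoothness requires the monomial $uv^5$ in $a_6$. If $b$ were a multiple of $u^2$, this would give $h^{10}=1$; the same holds for $v^2$. So $b$ is a multiple of $uv$, and $h$ has eigenvalues $\pm\zeta_4$. The required curves are $u=0$ and $v=0$.
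\end{proof}

Rational cubic surfaces that have rank one for a group of order $3$ were constructed by Trepalin \cite{Tr2}. We need an infinite family with a prescribed cubic field.

\begin{example}\label{E:cubic}\emph{Order $3$ on cubic surfaces.}
Let $k$ be infinite, with $p\neq3$, and let $E/k$ have degree $3$. Consider the $\theta\in E$ of trace $0$ and the $r\in k^3$ of sum $0$ such that the characteristic polynomial of $\theta$ is $P-c$, where $P(t)=\prod(t-r_i)$ and $c$ is a constant. This condition defines a smooth quadric in $\PP^3$. It has the $E$-point $\theta=r=(2,-1,-1)$, so it is $k$-rational by Springer's theorem.

At a general $k$-point, $\theta$ generates $E$ and $\delta=(r_1-r_2)(r_2-r_3)(r_3-r_1)\neq0$. With $s=x_1+x_2+x_3$, put
$$X:\ \delta^2x_1x_2x_3+c\prod_i(t-r_is)=0\quad\text{in }\PP^3,$$
and let $g$ permute the $x_i$ cyclically.

The surface is smooth along $s=0$, by direct inspection. On $s=1$, the critical values of $x_1x_2x_3$ are $0$ and $1/27$. If $t_1,t_2$ are the roots of $P'$, then $\delta^2=-27P(t_1)P(t_2)$. A singular point would thus force $P(t_j)\in\{0,c\}$ for some $j$. This is impossible, as $P$ and $P-c$ are separable.

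The nine $k$-lines $x_i=t-r_js=0$ include two skew lines, so $X$ is $k$-rational. They span a lattice $\Lambda$ of rank $5$, whose $g$-invariants are multiples of $K_X$. The equations
$$x_i=-\delta^{-1}(r_{i+1}-r_{i+2})(\theta-r_i)(t-r_is),\qquad i\in\ZZ/3,$$
define a line on $X$ whose field of definition is $E$. So $\Gamma$ acts on the rank two lattice $\Lambda^\perp$ through a group of order divisible by $3$, and hence without invariants. Thus $(X,g)$ has rank one.

The planes $t=r_is$ are tritangent, and $s=0$ is the member of their pencil through the common point of the tritangent planes $x_i=0$. Therefore $X$ determines the cross-ratio of $(r_1,r_2,r_3,\infty)$ up to finitely many choices. This cross-ratio is not constant on the quadric, so we get infinitely many non-isomorphic pairs.
\end{example}

\begin{proof}[Proof of Theorem \ref{T1}]
Proposition~\ref{P:roots} covers (B), and (A) with $\Delta=\{1\}$. In the other cases of (A) we choose data for Example~\ref{E:twist}.

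If $\Delta=\{1,c\}$, take $\ell=k(\zeta_n)$, $e=1$, $m=\gcd(n,c-1)$ and $\eta=\zeta_n$. Then $m$ is even and $f=n/m$ divides $c+1$, as required. The algebra $(d,e)$ is split.

If $|\Delta|=4$, write $\Delta=\langle c,u\rangle$, with $u=-1$ or $u=n/2-1$ according to the two cases of (A). Since $n\mid(c-1)(c+1)$, we can write $n=fm$ with $m\mid c-1$, $f\mid c+1$ and $m$ even. In the second case $4\mid n$, and we take $f$ even too. In both cases $u\equiv-1$ modulo $f$ and modulo $m$. Let $k(\sqrt d)$ and $k(\sqrt e)$ be the fixed fields of $\gamma'=cu$ and $\gamma=c$. Then $\gamma'(\zeta_n)=\zeta_n\zeta_m^j$ for some $j$. The function
$$\eta=\zeta_n\Big(\frac{\zeta_mz-1}{z-1}\Big)^j$$
is fixed by $\gamma'$, and $\xi=\zeta_n^m$ satisfies $\xi\bar\xi=1$. In the first case $\deg B$ is even, by Lemma~\ref{L:twist}(1). In the second case $(d,e)$ is split.

By Lemma~\ref{L:twist}(2), we can now always choose $b$ so that $B$ is reduced, is supported on $\cP$, and has as many points as we wish. After scaling $b$, the surface $X_b$ is $k$-rational. Let $P$ be a point of $B$ outside the image of the support of $D$. Near the fibres above $P$, the equation $y\bar y=b$ defines a conic bundle on which $g$ is biregular. These fibres have the components $y=0$ and $\bar y=0$. Some element of $\Gamma$ fixes a geometric point of $P$ and moves $\sqrt d$. Composed with a power of $g$, it exchanges the two components of a fibre. So these singular fibres survive in a Mori model, and rigidity gives infinitely many classes.

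Suppose that (C) holds and $k$ is infinite. Examples~\ref{E:cusp} and~\ref{E:cubic}, with rigidity, leave only $n=12$, $p=3$. In the moduli space of marked surfaces of degree $1$, consider the locus where the element $w$ of Example~\ref{E:cusp} is induced by an automorphism. It is stable under $\Gal(\bar\FF_3/\FF_3)$. By Lemma~\ref{L:char3}, it is the image of a dense open subset of $\PP(V)=\PP^1$. Its closure is thus a geometrically integral curve over $\FF_3$ of geometric genus $0$, and so is birational to $\PP^1_{\FF_3}$. Its $k$-points give infinitely many $k$-rational Mori pairs of degree $1$.
\end{proof}

\section{The remaining orders -- The proof of Theorem \ref{T2}}
\emph{Throughout this section {\rm(A)} and {\rm(B)} fail.} In particular $n\neq2,4,6$. The term $\tau$ will count the conic bundles and the Del Pezzo surfaces of degree $\geq5$, and $\varepsilon$ the other Del Pezzo surfaces.

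\begin{proposition}\label{P:red}
Let $(X,g)$ be a Mori pair. Suppose that $X$ is a conic bundle, or that $X$ is Del Pezzo of degree $\geq5$ and {\rm(C)} fails. If $p\nmid n$, then $g$ is conjugate to a translation of a two-dimensional $k$-torus. If $p\mid n$, then $p$ is odd and $g$ is conjugate to
\begin{equation}\label{wild}
(x,y)\mapsto(\sigma(x),y+1)\qquad\text{or}\qquad(x,y)\mapsto(x+1,y+x^{p-1}),
\end{equation}
where $\sigma\in\PGL_2(k)$ is tame and its order is not $2$.
\end{proposition}
\begin{proof}
We first show that, unless $X$ is a conic bundle with $f=p$, we may assume that $g\in\Aut^0(X)$, where $X$ is $\PP^2$, a Hirzebruch surface, or a Del Pezzo surface of rank one and degree $8$ or $6$.

\emph{Conic bundles.} By \eqref{half}, neither $f$ nor $m$ is $2$. Suppose that $g$ is tame and $n$ is even. Then $f,m\geq3$, again by \eqref{half}. Write $k(\zeta_f)=k(\sqrt d)$ and $k(\zeta_m)=k(\sqrt e)$. Over $L=k(\sqrt d,\sqrt e)$ the map has the form $(z,y)\mapsto(\zeta_mz,\eta y)$. As $\eta(0)$ and $\zeta_m$ generate $\mu_n$, we have $L=k(\zeta_n)$. Since (A) fails, $[L:k]=4$. This forces $\gcd(f,m)\leq2$.

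The generic fibre, minus the two fixed points of $g^m$, is a torsor under the norm one torus of $\sqrt d$. So we are in Example~\ref{E:twist}. The element $\gamma\gamma'\in\Delta$ is $-1$ modulo $f$ and modulo $m$, but is not $-1$, because (A) fails. Hence $f$ and $m$ are even and $\gamma\gamma'=n/2-1$. By Lemma~\ref{L:twist}(1) and (4), the algebra $(d,e)$ is split. Then (A) holds, a contradiction.

So if $f\neq p$, then $m$ is odd and $g^m$ is tame. The map $g^m$ cannot exchange the components of a fibre: its differential at the node would have order $2$, giving $f=2$. Take an element of $G\times\Gamma$ that does exchange them. Its $m$-th power shows that an element of $\Gamma$ exchanges them too. By Proposition~\ref{P:rat}, $K_X^2\geq5$. Thus $X$ is a Hirzebruch surface, or contracts to $\PP^2$ or to a quadric of rank one.

\emph{Quadrics.} If $g$ exchanged the rulings, $g^2$ would act on the two factors of $\bar X$ by conjugate elements. Their common invariant $\mathrm{tr}^2/\det$ would lie in $k$, so $n/2\in O(k)$. Hence $g\in\Aut^0(X)$.

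\emph{Degree $6$.} If $g$ induced a reflection $s$ of the hexagon of lines, then $g^2$ would lie in the one-dimensional $k$-torus $(1+s)\Aut^0(X)$, so $n/2\in O(k)$. If $g$ induces a non-trivial rotation, then $n$ is the order of that rotation, so $n=3$. In this case $g$ has three fixed points, all off the lines. One is rational, since $k$ has no cubic extension, and the link at this point leads to a quadric.

\emph{Degree $5$.} The group $G\times\Gamma$ is transitive on the five conic pencils and $g$ is central, so $n=5\neq p$. The ten lines form two pentagons rotated by $g$, so they contain no fixed point. The fixed points are therefore isolated, and there are two by the Lefschetz formula. They do not lie on a common conic. Otherwise they would also lie on its image under $g$, which meets it once. So we may blow up an orbit of fixed points, and the link leads to $\PP^2$ or to a quadric. This completes the reduction.

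If $g$ is tame, it is a semisimple element of $\Aut^0(X)$, and lies in a maximal $k$-torus. This torus has a dense orbit, on which it acts freely. The orbit has a $k$-point, by rationality if $k$ is infinite and by Lang's theorem otherwise. So $g$ is conjugate to a translation.

Let $p\mid n$. Degree $6$ does not occur, as $\Aut^0(X)$ is then a torus. On a quadric of rank one the unipotent part of $g$ has a unique fixed point, and we project from it to $\PP^2$. On $\PP^2$, lift the unipotent part to a unipotent matrix $u$. The image of the last non-zero power of $u-1$ is a fixed $k$-point of $g$, which we blow up. We are left with conic bundles, and $p$ is odd since $f,m\neq2$.

If $f=p$, then $g^m$ has a rational fixed point on the generic fibre, and we may assume that it is $y\mapsto y+1$. Then $g=(\sigma(x),y+\beta(x))$, where $\beta$ has trace $1$ over $k(x)^\sigma$. By additive Hilbert 90, the class of $g$ depends only on that of $\sigma$. This gives \eqref{wild}.

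If $f\neq p$, then $m=p$ and $X$ is a Hirzebruch surface. We may take $\sigma(x)=x+1$. On $\FF_0$ the action is already a product. Otherwise there is an invariant section over $k$. If $f=1$, the generic fibre descends to $\PP^1$ over $k(x)^\sigma$. If $f>1$, the two sections fixed by $g^p$ give $g=(x+1,\eta(x)y)$. The norm of $\eta$ is a root of unity in $k$, hence a $p$-th power, and Hilbert 90 makes $\eta$ constant. In each case, exchanging $x$ and $y$ gives \eqref{wild}.
\end{proof}

\begin{proposition}\label{P:wild}
If $p\mid n$, the maps \eqref{wild} of order $n$ form $\tau$ conjugacy classes.
\end{proposition}
\begin{proof}
The second map has order $p^2$, and the first has order $pm$, where $m$ is the order of $\sigma$. For $m\geq3$ in $O(k)$, the classes of $\sigma$ in $\PGL_2(k)$ correspond to the $\varphi(m)/2$ pairs of multipliers $\zeta^{\pm1}$. We show that this pair is invariant under links, even over $\kb$.

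On $\PP^2$, an automorphism of order $pm$ is $(x+z:\zeta y:z)$ in suitable coordinates, and we attach $\zeta^{\pm1}$ to it. On a Hirzebruch surface, the tame part of $g$ acts faithfully either on the base or on the generic fibre, and we take its multipliers there.

On $\PP^2$, an orbit that is not a fixed point has size $pm\geq12$ or consists of at least three collinear points. So the only links are the blow-up of a fixed point of $\PP^2$, its inverse, elementary transformations, and the exchange of the rulings of $\FF_0$. Each preserves $\zeta^{\pm1}$.
\end{proof}

For a character $\chi:\Gamma\to\{\pm1\}$, let $N_\chi$ be the norm form of the associated quadratic \'etale algebra, and let $T_\chi$ be the torus $N_\chi=1$.

\begin{proposition}\label{P:tori}
Suppose that $p\nmid n$ and {\rm(C)} fails. The translations of order $n$ of two-dimensional $k$-tori form $\tau$ conjugacy classes in $\Cr(k)$.
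\end{proposition}
\begin{proof}
All such tori $T$ are $k$-rational, by Voskresenski\u{\i}'s theorem. Let $M$ be the character lattice, and $H$ the image of $\Gamma$ in $\GL(M)$. An element $g\in T(k)$ of order $n$ is an equivariant surjection $M\to\mu_n$. If $n=3$, then $H$ is a $2$-group, as $k$ has no cubic extension.

The commutator subgroup of $H$ acts trivially on $\mu_n$. If it is non-trivial, it contains $-1$ or an element of order $3$, which forces $n=2$ or $n=3$ respectively. So $H$ is abelian.

\smallskip
\emph{Case 1: $H$ is cyclic of order $r\in\{3,4,6\}$.}
Then $M=\ZZ[\zeta_r]$ and $\Delta=\langle c\rangle$ with $\Phi_r(c)=0$. Also $n\geq5$, so the units of $\ZZ[\zeta_r]$ inject into $(\ZZ/n)^*$. Conversely, such a $\Delta$ determines $T$, which then has $\varphi(n)$ rational points of order $n$. The automorphisms of $T$ are the $4$ or $6$ units, and they act freely on these points. We must show that there is no further conjugation. This is clear for $n\leq10$, where there is only one class, so let $n>10$.

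Compactify $T$ using the fan whose rays are spanned by the $r$-th roots of unity. For $r=3,4,6$ we get $\PP^2$, a quadric or a Del Pezzo surface of degree $6$, of rank one. The stabiliser in $G$ of a smooth boundary point is $\Gamma$-stable. It therefore lies in the subtori of two adjacent rays, and is trivial. So the $r$ vertices form the only orbit of size $\leq8$.

Their blow-up is Del Pezzo only for $r=3$. The link is then the standard quadratic map, which is an isomorphism on $T$. Finally, an isomorphism between these pairs preserves the vertices, hence the boundary. So it is an automorphism of $T$ followed by a translation. This gives the fifth and sixth values of $\tau$.

\smallskip
In the remaining cases $H$ has exponent at most $2$. Then $\Delta\subset\{\pm1,\pm c\}$ with $c^2=1$, so $n$ is odd. We have
$$T=T_\chi\times T_\psi\qquad\text{or}\qquad T=(T_\chi\times T_\psi)/\mu_2\ \text{ with }\chi\neq\psi,$$
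where $\mu_2$ is diagonal. The element $g$ comes from a unique $(\alpha,\beta)$ of odd orders $f,m$. If $\chi=\psi$, we use $\GL_2(\ZZ)$ to make $\beta=1$. Otherwise $f$ and $m$ are coprime, because $\Gamma$ acts on $\mu_f$ by $\chi$ and on $\mu_m$ by $\psi$.

Suppose that $T$ is the quotient torus and $\chi=1$. Then $T\to T/\Gm\cong T_\psi$ is a $\Gm$-torsor, and $\beta$ acts freely on its base. By descent it has a $\beta$-equivariant rational section. Thus
\begin{equation}\label{split}
\big((\Gm\times T_\psi)/\mu_2,\ (\alpha,\beta)\big)\ \sim\ \big(\Gm\times T_\psi,\ (\alpha,\beta^2)\big).
\end{equation}

\smallskip
\emph{Case 2: $f,m>1$.}
Up to exchanging the factors, $\Delta$ determines $f,m,\chi,\psi$. The groups $\Delta$ that arise are exactly those in the third and fourth lines of the formula. On both tori we can invert $\alpha$ and $\beta$ separately.

If $\Delta=\{1,c\}$, say $\chi=1$, then \eqref{split} reduces us to the product torus. Its compactification $\PP^1\times\PP^1$ has no $g$-fixed $k$-point. So a conjugation cannot contract the invariant curves $\{0\}\times\PP^1$ and $\{\infty\}\times\PP^1$, which form the fixed locus of $\alpha$. It preserves the normal multipliers $\alpha^{\pm1}$ and the induced action, whose multipliers are $\beta^{\pm1}$. We get $\varphi(n)/4$ classes.

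If $|\Delta|=4$, compute these invariants over the quadratic fields of $\chi$ and of $\psi$. The product torus gives $(\alpha,\beta)$ both times. The quotient torus gives $(\alpha,\beta^2)$ and $(\alpha^2,\beta)$. Each torus therefore contributes $\varphi(n)/4$ classes. A conjugation between the two tori would force $\alpha^2=\alpha^{\pm1}$ and $\beta^2=\beta^{\pm1}$, so $f=m=3$, which is impossible. We get $\varphi(n)/2$ classes.

\smallskip
\emph{Case 3: $\beta=1$, so that $\Delta\subset\{\pm1\}$.}
The product tori give a single class. Indeed, we may replace $T_\psi$ by $T_\chi$, and $\GL_2(\ZZ)$ is transitive on the points of order $n$ of $T_\chi^2$. By \eqref{split}, the quotient tori with $\chi=1$ or $\psi=1$ give the same class. This settles $\Delta=\{1\}$.

Let $\chi\neq1$. The quotient torus is compactified by the quadric
$$Q_{\psi,\alpha}:\ N_\chi(u)=N_\psi(v)\ \text{ in }\PP^3,\qquad g(u:v)=(\alpha u:v),$$
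on whose rulings $\Gamma$ acts by $\chi\psi$. Every quadric of rank one with an automorphism of order $n$ has this form, as one sees from a maximal torus containing $g$. Let $\psi\neq1$, and let $L$ be the field of degree $4$ defined by $\chi$ and $\psi$.

The fixed points form two orbits of size $2$, given by $u=0$ and by $v=0$. Blowing up the first gives a conic bundle over the $u$-line, and $g$ acts on the base with multipliers $\alpha^{\pm2}$. Blowing up the second gives one over the $v$-line, and $g$ acts on the fibres with multipliers $\alpha^{\pm1}$. In both cases $L$ is the field of definition of the components of the singular fibres.

The generic fibre of the first bundle has Brauer class $(\psi,N_\chi(u))=(\chi\psi,N_\chi(u))$. It descends to the quotient of the base by $G$. Since $n$ is odd, the descended conic is determined by this class. So $Q_{\psi,\alpha}\sim Q_{\chi\psi,\alpha}$, and the conjugacy class depends only on $L$ and $\alpha^{\pm1}$.

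It remains to show that these $\nu\varphi(n)/2$ classes differ from each other and from the product class. Fix $L$ and $\alpha^{\pm1}$. It suffices to prove that the following family is stable under links:
\begin{itemize}
\item[(i)] $Q_{\psi,\alpha}$ and $Q_{\chi\psi,\alpha}$;
\item[(ii)] their conic bundles above, and those obtained from them by elementary transformations;
\item[(iii)] for $n=3$, the surfaces of degree $6$ on which $g$ rotates the hexagon and $\Gamma$ permutes the two triples of disjoint lines by a character $\theta\in\{\psi,\chi\psi\}$.
\end{itemize}
The other contraction of a surface in (ii) leads to some $Q_{\psi',\alpha'}$. We can read $L$ and $\alpha^{\pm1}$ from the conic bundle, so this quadric is in (i). On a surface in (i), the $G$-orbit of a non-fixed point consists of $n$ coplanar points. For $n\geq5$ their blow-up is not Del Pezzo, and we are done.

Let $n=3$. On a surface in (i) or (iii), the $\Gamma$-module $\Pic(\bar X)^G\otimes\QQ$ is $1\oplus\theta$, with $\theta\in\{\psi,\chi\psi\}$. On a surface of degree $6$ where $g$ does not rotate the hexagon, it has rank $4$. We compare these modules on the two sides of each remaining link.
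\begin{itemize}
\item An orbit of size $3$ is a free $G$-orbit, as $k$ has no cubic extension. Blowing it up adds a trivial summand. So the link ends in (iii), with the same $\theta$.
\item The link at a rational fixed point of a surface in (iii) contracts a free $G$-orbit of curves and ends at $Q_{\chi\theta,\alpha}$. It maps the two other fixed points, which have tangent eigenvalues $\zeta_3^{\pm1}$, onto the points $u=0$. So $\Gamma$ permutes them by $\chi\theta$.
\item An orbit of size $2$ on a surface in (iii) consists of fixed points, and the third fixed point is rational. By the previous item, the blow-up adds $1\oplus\chi\theta$. So the link ends in (iii), with the character $\theta$ or $\chi\theta$.\qedhere
\end{itemize}
\end{proof}

We come to the Del Pezzo surfaces of degree $\leq4$. A tame automorphism of such a surface lifts with the surface to characteristic $0$ \cite[\S5]{Se2}. The lifting preserves the action on the Picard group, and the weights of the generators and relations of the anticanonical ring. The classification of \cite[\S6]{DI1} therefore gives the following.

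\begin{lemma}\label{L:tame}
Let $h$ be a tame automorphism of order $r$ of a Del Pezzo surface of degree $d\leq4$ over $\kb$.
\begin{enumerate}
\item Let $r=3$, and suppose that the eigenvalues $\zeta_3^{\pm1}$ have equal multiplicities on $H^0(-K)$. Then $h$ has type $A_2$ with $d\geq3$, or type $2A_2$ with $d\leq3$. Its eigenspaces have dimension at most $2$, and at most $1$ if $d\leq2$.
\item If $r=5$ and $d=1$, then $h$ fixes pointwise a smooth member of $|-K|$.
\item If $r=7$, then $d=2$, the surface is $w^2=x^3y+y^3z+z^3x$, and $h$ acts on $H^0(-K)$ by $\mathrm{diag}(\zeta,\zeta^4,\zeta^2)$, with $\zeta$ of order $7$. Smoothness requires $p\neq2$.
\item Let $r=9$. Either the surface is the cubic $w^3+x^2y+y^2z+z^2x=0$ and $h=\mathrm{diag}(\zeta,1,\zeta^3,\zeta^6)$, or $d=2$ and $h$ acts on the anticanonical plane by $\mathrm{diag}(\zeta^6,1,\zeta)$. Here $\zeta$ has order $9$.
\end{enumerate}
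\end{lemma}

\begin{lemma}\label{L:forms}
Let $(Y,g)$ be a Del Pezzo pair of degree $\leq3$ over $\kb$. Suppose that the centraliser $Z$ of $g$ in $W$ is abelian and lies in $\Aut(Y)$. Then $(Y,g)$ has a $k$-form if and only if its isomorphism class is $\Gamma$-stable. In that case the action on $\Pic Y$ is a bijection from the $k$-forms to $\Hom(\Gamma,Z)$.
\end{lemma}
\begin{proof}
The markings in which $g$ has a given matrix form one $Z$-orbit. They therefore define one point of the moduli space of marked surfaces. If the class is $\Gamma$-stable, this is a $k$-point, and it gives a form with trivial action on $\Pic Y$. The forms are its twists by $H^1(\Gamma,Z)=\Hom(\Gamma,Z)$.
\end{proof}

\begin{proposition}\label{P:dP}
Suppose that {\rm(C)} fails. Up to isomorphism there are exactly $\varepsilon$ pairs $(X,g)$ of order $n$ and rank one in which $X$ is a $k$-rational Del Pezzo surface of degree $d\leq4$. They all have degree $\leq3$.
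\end{proposition}
\begin{proof}
Let $H\subset W$ be the image of $\Gamma$. It centralises $g$. Since $X$ is rational over every extension of $k$, Proposition~\ref{P:rat} and the birational invariance of $H^1$ \cite{Ma} give, for every subgroup $H'\subset H$,
\begin{equation}\label{obs}
(K_X^\perp)^{H'}\neq0\qquad\text{and}\qquad H^1(H',\Pic\bar X)=0.
\end{equation}
The orders in $W$ that we have to consider are $3,5,7,8,9,10,12,14,15,18,20,24,30$.

\smallskip
$\bullet$ \emph{The order is $3$.}
Here $p\neq3$, $\zeta_3\notin k$, and $k$ has no cubic extension. By Lemma~\ref{L:tame}(1), $g$ permutes the $e_i$ as $(123)$ or $(123)(456)$ in some marking. Let $R=A_2$ or $2A_2$ be the orthogonal complement of its invariants, and let $R'$ be spanned by the roots orthogonal to $R$. Then $R'=2A_1$ if $d=4$. We have $R'=2A_2$ if $(d,R)=(3,A_2)$ or $(1,2A_2)$, and $R'=A_2$ otherwise. By Steinberg's theorem, the pointwise stabiliser of $R$ in $W$ is $W(R')$.

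No element of $H$ acts as $-1$ on a sublattice $A_2$. Indeed, that sublattice is an orthogonal summand of $\Pic\bar X\otimes\ZZ_2$, and this would contradict the vanishing in \eqref{obs}. The centraliser of a rotation of order $3$ of $A_2$ is cyclic of order $6$. So an element of $H$ of $2$-power order acts on $R$ either trivially, or as $\pm(14)(25)(36)$ times an element of $W(R)$.

If $d=4$, it follows that $G$ and $H$ lie in $W(A_2+2A_1)$, which has invariants in $K_X^\perp$. If $d\leq3$, it follows that $H$ preserves each component $A_2$ of $R'$. (For $d=1$, note that $(14)(25)(36)$ fixes $e_7-e_8\in R'$.) On such a component $H$ has no invariants, by the rank one condition, and does not contain $-1$. Its image therefore has order divisible by $3$, and has a subgroup of index $3$. This gives a cubic extension of $k$. So there is no pair.

\smallskip
$\bullet$ \emph{The order is $8$, $12$ or $24$.}
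In the tame case (A) would hold. This is clear for $8$ and $12$. Order $24$ needs $d=1$, and $g$ acts faithfully on the tangent plane at the base point of $|-K_X|$, so $|\Delta|\leq2$. For $p=3$, use (C) and Lemma~\ref{L:char3}. For $p=2$ there is no element of order $8$ \cite[Theorem 1]{Do}.

It remains to exclude $n=12$, $p=2$, $\zeta_3\notin k$. Apply Lemma~\ref{L:tame}(1) to $g^4$. Then $g^6$ acts trivially on $H^0(-K_X)$, which excludes $d\geq3$. For $d\leq2$ even $g^3$ acts trivially, which excludes $d=2$.

So $d=1$, and $g^3$ is an automorphism of order $4$ of the generic anticanonical curve. This curve has an equation $y^2+a_3y=x^3+a_4x+a_6$, and $g^3$ is $(x,y)\mapsto(x+s^2,y+sx+t)$, where $s$ is a linear form with $s^3=a_3$. The discriminant is $s^{12}$, so $|-K_X|$ has a unique singular member. It gives a $k$-rational eigenvector of $g^4$. But the eigenvalues $\zeta_3^{\pm1}$ are not in $k$.

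\smallskip
$\bullet$ \emph{The order is $7$ or $14$.}
We have $d=2$. For $p\neq7$ this is Lemma~\ref{L:tame}. If $p=7$ and $d=1$, an element of order $7$ acts unipotently on the variables $u,v$ of a short Weierstrass equation. The invariant forms of degree $\leq6$ are multiples of powers of one variable, so the surface would be singular.

The centraliser of an element $h$ of order $7$ in $W(E_7)$ is $\langle-h\rangle$, where $-1$ is the Geiser involution. For $n=7$, rank one would force $-1\in H$, contrary to \eqref{obs}.

For $n=14$ we have $p\neq7$, since (B) fails, and the rank is automatically one. Lemma~\ref{L:tame}(3) gives no pair if $p=2$. Otherwise it gives two pairs over $\kb$, distinguished by the trace $(-1\pm\sqrt{-7})/2$ on $H^0(-K)$. By Lemma~\ref{L:forms} they have forms exactly when $\sqrt{-7}\in k$, and these correspond to $\Hom(\Gamma,\ZZ/14)$. A form with $-1\in H$ is irrational. The other forms are blow-ups of $\PP^2$ in seven points permuted by $H$. We get $2|\Hom(\Gamma,\ZZ/7)|$ pairs.

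\smallskip
$\bullet$ \emph{The order is $9$ or $18$.}
Then $d\leq3$. Let $h\in G$ have order $9$. We first exclude $p=3$, working over $\kb$. The case $d=2$ is impossible, as $\PGL_3$ has no element of order $9$.

If $d=1$, then $h$ acts on the pencil by $t\mapsto t+1$, and $x\mapsto x+r(t)$ with $\deg r\leq2$. Then $h^3$ is $x\mapsto x+b$, where $-b\neq0$ is the coefficient of $t^2$ in $r$. The equation is thus $y^2=x^3-b^2x+a_6(t)$, with $a_6(t+1)-a_6(t)=b^2r-r^3$. The right side has degree $6$ and the left side does not.

If $d=3$, then $h$ is a single Jordan block: $x_i\mapsto x_i+x_{i-1}$ for $0\leq i\leq3$, with $x_{-1}=0$. By the Lefschetz formula for $\mathcal O_X$, its only fixed point lies on $X$. The tangent plane there is $x_0=0$, so the equation is $x_0x_3^2$ plus terms of degree $\leq1$ in $x_3$. Give $x_i$ weight $i$. The part of highest weight is a multiple of $x_2^2x_3$, or is $x_0x_3^2+ax_1x_2x_3+bx_2^3$. Invariance requires it to be killed by $\sum x_{i-1}\partial/\partial x_i$, and neither is.

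So $p\neq3$, and Lemma~\ref{L:tame}(4) applies. Suppose $d=2$. The eigenvalues of $h^3$ show that $\zeta_3\in k$. Then $\Gamma$ fixes each eigenline of $h$, so $\zeta_9\in k$, and \eqref{half} gives $n=9$. The centraliser of $h$ is $\langle-h\rangle$, and we get the same contradiction as for $n=7$.

Thus $d=3$ and $n=9$. The cyclic permutation of $x,y,z$ shows that there are two pairs over $\kb$. They are distinguished by the normal multiplier $\zeta^3$ of $g^3$ along its fixed curve. The centraliser of $g$ in $W(E_6)$ is $G$, and no non-trivial element of $G$ has invariants in $K_X^\perp$. By Lemma~\ref{L:forms} and \eqref{obs}, each pair has exactly one rational form if $\zeta_3\in k$, and none otherwise.

\smallskip
$\bullet$ \emph{The order is a multiple of $5$.}
Let $h$ be the $5$-part of $g$. Suppose that it has type $A_4$. Then it comes from an automorphism of $\PP^2_{\kb}$ that permutes five of the points blown up and fixes the others. It preserves the conic through the five points, and has at most one fixed point off this conic. So $d\geq3$. The centraliser of $h$ in $W$ then lies in a Weyl subgroup of type $A_4$ (if $d=4$) or $A_4+A_1$ (if $d=3$), and the rank is not one.

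Hence $d=1$, and $h$ has characteristic polynomial $\Phi_5^2$. We use the affine coordinate $t=v/u$ on the pencil, and work over $\kb$.

If $p\neq5$, Lemma~\ref{L:tame}(2) gives an equation $F(x,y)=t^5$, with $h:t\mapsto\zeta t$. Here $F=0$ is a Weierstrass equation of an elliptic curve $E$, and every such surface is smooth. The centraliser of $h$ in $\Aut(\bar X)$ is $\mu_5\times\Aut(E)$. So $(\bar X,g)$ is classified by $\zeta$ and by a pair $(E,\alpha)$, where $\alpha\in\Aut(E)$ has order $n/5$. The tangent eigenvalues of $h$ at the base point are $1,\zeta$, so $\zeta\in k$. By (C) and \eqref{half}, this leaves $n=15,30$ and $(n,p)=(20,2)$. In these cases $j(E)=0$. The group $\Aut(E)$ is $\ZZ/6$, or $\ZZ/3\rtimes\ZZ/4$ if $p=3$, or $\mathrm{SL}_2(\FF_3)$ if $p=2$. In each group, the class of $\alpha$ is determined by its order and its tangent multiplier.

If $p=5$, then $h$ is unipotent on $u,v$. The equation can be brought to the form $y^2=x^3+ax+t^5-t$, with $h:t\mapsto t+1$. The centraliser of $h$ is generated by $h$ and the scalars $\kappa$ on $u,v$ with $\kappa^6=1$ and $a\kappa^4=a$. The orders $5$ and $10$ are excluded by (C) and (B). So $n=15$ or $30$, $a=0$, and the tame part $\alpha$ of $g$ is a scalar of order $n/5$.

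In all cases, the pairs over $\kb$ correspond bijectively to the distinct roots of $\Phi_n$. The root is the tangent multiplier of $g$ at the base point along the unique $h$-invariant singular member of $|-K|$.

The element $\alpha$ acts on the generic anticanonical curve, and satisfies $\Phi_{n/5}(\alpha)=0$ on its Mordell--Weil group $K_X^\perp$. So $g$ has characteristic polynomial $\Phi_n$, which is irreducible of degree $8$. Its centraliser in $W$ is therefore generated by $g$ and the Bertini involution, and no non-trivial element of it has invariants. By Lemma~\ref{L:forms} and \eqref{obs}, each root of $\Phi_n$ in $k$ gives exactly one rational form, and the other roots give none.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Suppose that (C) fails. By Propositions~\ref{P:red}, \ref{P:wild} and~\ref{P:tori}, the conic bundles and the Del Pezzo surfaces of degree $\geq5$ give $\tau$ classes. Each of these classes has a Mori model that is toric or a conic bundle. The other Mori pairs are the $\varepsilon$ pairs of Proposition~\ref{P:dP}. By rigidity, they are conjugate neither to each other nor to the previous ones. So $N_k(n)=\tau+\varepsilon$.

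Suppose that (C) holds and $k$ is finite. There are finitely many Del Pezzo surfaces over $k$, each with finitely many $k$-automorphisms. There are also finitely many two-dimensional tori, each with finitely many $k$-points, and finitely many maps \eqref{wild}. By Proposition~\ref{P:red}, these account for all conjugacy classes.
\end{proof}

\end{document}
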